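# A short proof of the Poletsky–Edigarian theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Edigarian's Euler–Lagrange equation for extremal mappings, under its original hypotheses, using Rouché's theorem, the maximum principle and separation of convex sets. The description of extremals in complex ellipsoids follows.

## 1. Introduction and the main results

For $p=(p_1,\dots,p_n)$ with positive entries, consider the *complex ellipsoid*
$$\mathcal E(p):=\{z\in\mathbb C^n:\ |z_1|^{2p_1}+\dots+|z_n|^{2p_n}<1\}.$$
Its geodesics were found in [Jar-Pfl-Zei] in the convex case. Edigarian [Edi] obtained their form for all $p$ from a general Euler–Lagrange equation, which extends a theorem of Poletsky [Pol]. Our purpose is to give a short proof of that equation.

Write $E$ for the unit disk and $\mathcal O(E,D)$ for the holomorphic mappings of $E$ into a domain $D\subset\mathbb C^n$. A mapping $\varphi\in\mathcal O(E,D)$ is called

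- a *$\varkappa_D$-geodesic* if no $\chi\in\mathcal O(E,D)$ has $\chi(0)=\varphi(0)$ and $\chi'(0)=t\varphi'(0)$ with $t>1$;
- a *$\tilde k_D$-geodesic* if, for some $\sigma\in(0,1)$, no $\chi\in\mathcal O(E,D)$ has $\chi(0)=\varphi(0)$ and $\chi(r)=\varphi(\sigma)$ with $0<r<\sigma$.

We use the following notation:

- $H^\infty$ is the space of bounded holomorphic mappings $E\to\mathbb C^n$, and $h^*$ denotes the non-tangential boundary values of $h$;
- $\mathcal A\subset H^\infty$ consists of the mappings continuous on $\bar E$;
- $z\bullet w:=\sum z_jw_j$ and $z\cdot w:=(z_1w_1,\dots,z_nw_n)$;
- $\|\ \|$ is the Euclidean norm, and $e_1,e_2,\dots$ are the standard basis vectors;
- $\nabla u:=(\partial u/\partial z_1,\dots,\partial u/\partial z_n)$;
- $\mu$ is normalized arc length on $\partial E$, and $L^1,L^\infty$ are its spaces of real functions;
- $P\beta$ is the Poisson integral of $\beta\in L^1$.

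Let $0<\nu<1$, and let $w_1,\dots,w_N$ be $\mathbb C^n$-valued, continuous on $\{\nu\le|\zeta|\le1\}$ and holomorphic in its interior. Define $\Phi=(\Phi_1,\dots,\Phi_N):H^\infty\to\mathbb R^N$ by
$$\Phi_k(h):=\operatorname{Re}\int h^*\bullet w_k\,d\mu .$$
As in [Edi], the $\Phi_k$ are assumed throughout to be *linearly independent* in the following sense. Let $\lambda\in\mathbb R^N$ and $s,g\in H^\infty$, where $g(0)=0$ and no component of $s$ has a zero in $E$. If $\sum\lambda_kw_k\cdot s^*=g^*$ on a set of positive measure, then $\lambda=0$.

**Problem $(\mathcal P)$.** For a bounded domain $D$ and $a\in\mathbb R^N$, find $f\in\mathcal O(E,D)$ with $\Phi(f)=a$ such that $\Phi(\chi)\ne a$ whenever $\chi\in\mathcal O(E,D)$ and $\chi(E)\Subset D$.

Such an $f$ is an *extremal*. The problem has *type* $(\mathcal P_m)$ if, for some $Q(\zeta)=\prod_{k=1}^m(\zeta-\sigma_k)$ with all $\sigma_k\in E$, every $Qw_j$ extends to an element of $\mathcal A$.

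Here is the main theorem of [Edi].

**Theorem 1.** *Let $D\Subset G\Subset\mathbb C^n$ be domains, and let $u$ be a continuous plurisubharmonic function on $G$ with $D=\{u<0\}$ and $\partial D=\{u=0\}$. Let $f$ be an extremal for $(\mathcal P)$. Suppose that $S\subset\partial E$, $s\in H^\infty$, $\varepsilon>0$ and $v:S\times\mathcal A\to\mathbb C$ satisfy:*

(a) *$S$ has full measure;*

(b) *$f^*$, $\nabla u(f^*)$ and $s^*$ exist at each point of $S$;*

(c) *no component of $s$ has a zero in $E$;*

(d) *for $h\in\mathcal A$ with $\|h\|_\infty\le\varepsilon$, we have on $S$*
$$u(f^*+s^*\cdot h)=u(f^*)+2\operatorname{Re}\big(\nabla u(f^*)\bullet(s^*\cdot h)\big)+v(\cdot,h);$$

(e) *$\sup_S|v(\cdot,h)|=o(\|h\|_\infty)$ as $h\to0$.*

*Then $f^*\in\partial D$ a.e., and there are $\lambda\in\mathbb R^N\setminus\{0\}$, $g\in H^\infty$ and a positive $\varrho\in L^\infty$ for which*
$$\sum_{k=1}^N\lambda_kw_k\cdot s^*+g^*=\varrho\,s^*\cdot\nabla u(f^*)\quad\text{a.e. on }\partial E.\tag{1}$$

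**Remark 2.** For $u\in\mathcal C^1(G)$, conditions (a)–(e) hold with $s\equiv(1,\dots,1)$, because $\nabla u$ is uniformly continuous near $\bar D$.

Multiplying (1) by $Q$ gives

**Corollary 3.** *If the problem in Theorem 1 has type $(\mathcal P_m)$, then $Q\varrho\,s^*\cdot\nabla u(f^*)=g^*$ a.e. for some $g\in H^\infty$ and some positive $\varrho\in L^\infty$.*

For completeness we also derive the application made in [Edi].

**Theorem 4.** *An extremal $\varphi:E\to\mathcal E(p)$ for $(\mathcal P_m)$ with no identically zero component has the form*
$$\varphi_j(\zeta)=b_j\prod_{k=1}^m\Big(\frac{\zeta-\alpha_{kj}}{1-\bar\alpha_{kj}\zeta}\Big)^{r_{kj}}\Big(\frac{1-\bar\alpha_{kj}\zeta}{1-\bar\alpha_{k0}\zeta}\Big)^{1/p_j},\qquad j=1,\dots,n.$$
*Here $b_j\in\mathbb C\setminus\{0\}$, $\alpha_{k0},\alpha_{kj}\in\bar E$, $r_{kj}\in\{0,1\}$, $r_{kj}=0$ when $|\alpha_{kj}|=1$, and*
$$\sum_{j=1}^n|b_j|^{2p_j}\prod_{k=1}^m(\zeta-\alpha_{kj})(1-\bar\alpha_{kj}\zeta)=\prod_{k=1}^m(\zeta-\alpha_{k0})(1-\bar\alpha_{k0}\zeta).$$
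*The $\varkappa_{\mathcal E(p)}$- and $\tilde k_{\mathcal E(p)}$-geodesics with no identically zero component have this form with $m=1$.*

Theorem 1 is proved in §2 and Theorem 4 in §§3–4. No result of [Edi] or [Pol] is assumed.

**Remark 5.** The proof in [Edi], adapted from [Pol], runs through nine lemmas. It returns each variation of $f$ to $D$ by a conformal reparametrization that depends on the variation. The constraint $\Phi=a$ then becomes nonlinear in the parameters. Solving it takes a continuity lemma, two approximation lemmas and the Brouwer degree.

The new point here is that *one reparametrization serves a whole polytope of variations*. The constraint stays affine, so a separating hyperplane replaces the degree argument. We also need no Riesz measures, no additional dilation of the disk, and no case distinction according to whether $f^*\in\partial D$ a.e.

Several ideas are taken from [Pol] and [Edi]: inverting a function $ze^{\psi(z)}$, comparing with $\log|z|$, evaluating $\Phi$ on an interior circle, testing in the directions $\pm e_j$, and obtaining $\varrho$ by duality. Our use of Rouché's theorem is the one familiar from Lagrange's inversion formula. Separation of a linearized cone is a standard route to multiplier rules [Dub-Mil]; for duality in convex domains see [Roy-Won-Kra].

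The theory is presented in [Jar-Pfl, §11.4] and applied in [Ber-Del-Joo] and [War]. For extremal discs smooth up to the boundary, a direct proof of properness is given in [Kuz]. Our comparison is with the text of [Edi]; we know [Pol] and [Jar-Pfl] only through the papers just cited.

## 2. Proof of Theorem 1

Set
$$\gamma:=s^*\cdot\nabla u(f^*),\qquad Lh:=2\operatorname{Re}(\gamma\bullet h)\quad(h\in\mathcal A).$$
By (d) and (e), $Lh$ is the uniform limit on $S$ of the bounded measurable functions $t^{-1}\big(u(f^*+ts^*\cdot h)-u(f^*)\big)$ as $t\to0^+$. Taking $h$ constant, we see that $\gamma$ is bounded and measurable.

Consider the following convex cone in $\mathbb R^N\times L^1$:
$$\mathcal K:=\big\{(\Phi(s\cdot h),\beta):\ h\in\mathcal A,\ \ \beta\ge Lh+\tau u(f^*)\text{ a.e. for some }\tau\ge0\big\}.$$

**Lemma 6.** *There is $y\in\mathbb R^N$ such that $(y,0)$ lies outside the closure of $\mathcal K$.*

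We first show how the theorem follows.

*Proof of Theorem 1.* By the Hahn–Banach theorem, some continuous linear functional on $\mathbb R^N\times L^1$ is positive at $(y,0)$ and nonpositive on $\mathcal K$. Write it as
$$(x,\beta)\mapsto\lambda\bullet x-\tfrac12\int\varrho\beta\,d\mu,\qquad\lambda\in\mathbb R^N,\ \varrho\in L^\infty.$$
Since $\lambda\bullet y>0$, we have $\lambda\ne0$. Now test the functional on three kinds of elements of $\mathcal K$.

- The pairs $(0,\beta)$ with $\beta\ge0$ give $\varrho\ge0$.
- The pair $(0,u(f^*))$ gives $\int\varrho\,u(f^*)\,d\mu\ge0$. As $u(f^*)\le0$, this means $\varrho\,u(f^*)=0$ a.e.
- The pairs $\pm(\Phi(s\cdot h),Lh)$ give
$$\operatorname{Re}\int\Big(\varrho\gamma-\sum_k\lambda_kw_k\cdot s^*\Big)\bullet h\,d\mu=0,\qquad h\in\mathcal A.$$

In the last identity take $h=\zeta^le_j$ and $h=i\zeta^le_j$ for $l\ge0$. We find that the bounded mapping in parentheses has no Fourier coefficients of index $\le0$. It therefore equals $g^*$ for some $g\in H^\infty$ with $g(0)=0$, which is (1).

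On $\{\varrho=0\}$ we have $\sum\lambda_kw_k\cdot s^*=-g^*$. By (c) and linear independence this set is null. Hence $\varrho>0$ a.e., and so $u(f^*)=0$ a.e., that is, $f^*\in\partial D$ a.e. $\square$

To prove Lemma 6 we need the reparametrization. Note that $\omega$ below is chosen before $F$.

**Lemma 7.** *There are constants $\eta,C>0$ with the following property. For each $\beta\in L^1$ with $\operatorname{ess\,inf}\beta>0$ there is $\omega\in\mathcal O(E,E)$ such that*
$$F(\omega(E))\Subset D\qquad\text{and}\qquad\|\Phi(F\circ\omega)-\Phi(F)\|\le C\int\beta\,d\mu$$
*for every $F\in H^\infty$ satisfying $\|F-f\|_\infty\le\eta$ and $u(F^*)\le\beta$ a.e.*

*Proof of Lemma 7.* By continuity of $u$, choose $\eta,c>0$ so that every $F$ with $\|F-f\|_\infty\le\eta$ maps $E$ into a fixed compact subset of $G$ and satisfies $u\circ F\le-c$ on $\{|z|\le1/e\}$. Given $\beta$, put
$$\psi(z):=\frac2c\int\frac{\zeta+z}{\zeta-z}\,\beta(\zeta)\,d\mu(\zeta),\qquad\text{so that}\quad\operatorname{Re}\psi=\frac2c\,P\beta>0 .$$

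Let $\zeta\in E$. On every circle $|z|=r\in(|\zeta|,1)$ we have $|\zeta e^{-\psi(z)}|<|z|$. By Rouché's theorem, the equation $z=\zeta e^{-\psi(z)}$ has exactly one root $\omega(\zeta)$ in $E$. Thus $ze^{\psi(z)}$ maps the open set $\{z\in E:|ze^{\psi(z)}|<1\}$ bijectively onto $E$. Its inverse $\omega$ is therefore holomorphic, and
$$\omega(\zeta)=\zeta e^{-\psi(\omega(\zeta))},\qquad|\omega(\zeta)|\le|\zeta|.\tag{2}$$

Let $F$ be as in the statement. The bounded subharmonic function $u\circ F$ lies below the Poisson integral of its radial limits $u(F^*)$. Hence the subharmonic function $u\circ F-P\beta$ is at most $0$ in $E$, and at most $-c$ on $|z|=1/e$. The maximum principle gives
$$u(F(z))\le P\beta(z)+c\log|z|,\qquad 1/e<|z|<1.$$
At points $z\in\omega(E)$, (2) yields $c\log|z|\le-c\operatorname{Re}\psi(z)=-2P\beta(z)$. Consequently
$$u\circ F\circ\omega\le-\min\{c,\operatorname{ess\,inf}\beta\}<0\quad\text{on }E,$$
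and so $F(\omega(E))\Subset D$.

It remains to estimate $\Phi$. Cauchy's theorem and bounded convergence give
$$\Phi_k(h)=\operatorname{Re}\int h(\nu\zeta)\bullet w_k(\nu\zeta)\,d\mu(\zeta),\qquad h\in H^\infty.$$
Since $F(E)\subset G$, the mapping $F$ is Lipschitz on $\{|z|\le\nu\}$ with a constant depending only on $\nu$ and $G$. Therefore
$$\|\Phi(F\circ\omega)-\Phi(F)\|\le C'\max_{|\zeta|=\nu}|\omega(\zeta)-\zeta|,$$
with $C'$ independent of $F$ and $\beta$. Finally, $|1-e^{-x}|\le|x|$ when $\operatorname{Re}x\ge0$. So for $|\zeta|=\nu$, (2) gives
$$|\omega(\zeta)-\zeta|\le|\psi(\omega(\zeta))|\le\frac2c\,\frac{1+\nu}{1-\nu}\int\beta\,d\mu.\qquad\square$$

*Proof of Lemma 6.* Let $y_1,\dots,y_{2N}$ be the vectors $\pm e_1,\dots,\pm e_N$, and suppose that every $(y_i,0)$ lies in the closure of $\mathcal K$. Given $\delta>0$, we can then choose $h_i\in\mathcal A$, $\beta_i\in L^1$ and $\tau_i\ge0$ with
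$$\|\Phi(s\cdot h_i)-y_i\|<\delta,\qquad\int|\beta_i|\,d\mu<\delta,\qquad\beta_i\ge Lh_i+\tau_iu(f^*).$$
Let $H$ be the convex hull of $h_1,\dots,h_{2N}$, and put $\beta:=\delta+\sum_i|\beta_i|$.

Fix $t>0$ so small that $t\tau_i\le1$ for all $i$ and that, for all $h\in H$,
$$\|th\|_\infty\le\varepsilon,\qquad\|ts\cdot h\|_\infty\le\eta,\qquad\sup_S|v(\cdot,th)|\le t\delta.$$
This is possible by (e). Since $u(f^*)\le0$, we have a.e.
$$u(f^*)+tLh_i\le t\big(\tau_iu(f^*)+Lh_i\big)\le t(\beta-\delta).$$
Taking convex combinations and using (d), we see that the mappings $F_h:=f+ts\cdot h$ satisfy
$$u(F_h^*)\le t\beta\quad\text{a.e.},\qquad h\in H.$$

Let $\omega$ be given by Lemma 7 for the function $t\beta$, and define
$$T(h):=t^{-1}\big(\Phi(F_h\circ\omega)-a\big),\qquad h\in H.$$
Because $\omega$ does not depend on $h$, the map $T$ is affine, and $T(H)$ is a convex polytope in $\mathbb R^N$. Each $F_h\circ\omega$ has relatively compact image in $D$, so the extremality of $f$ gives $0\notin T(H)$. Hence there is a unit vector $\xi$ with $\xi\bullet T\le0$ on $H$.

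Choose $i$ with $\xi\bullet y_i\ge1/\sqrt N$. Since $\Phi(F_h)=a+t\Phi(s\cdot h)$, Lemma 7 gives
$$\frac1{\sqrt N}\le\|y_i-T(h_i)\|\le\|y_i-\Phi(s\cdot h_i)\|+C\int\beta\,d\mu\le\delta+C(2N+1)\delta .$$
The constant $C$ does not depend on $\delta$, so this is false for small $\delta$. $\square$

This completes the proof of Theorem 1.

## 3. Proof of Theorem 4

The argument follows [Edi, §3]. We use the inner–outer factorization (see [Dur]) and the Fejér–Riesz theorem. The latter says that a nonnegative trigonometric polynomial of degree at most $m$, not identically zero, equals $c\prod_{k=1}^m|1-\bar\alpha_k\zeta|^2$ on $\partial E$ for some $c>0$ and $\alpha_k\in\bar E$.

*Proof of Theorem 4.* Let $u(z):=\sum|z_j|^{2p_j}-1$, and let $G$ be a large ball. Write $\varphi_j=I_js_j$ with $I_j$ inner and $s_j$ outer. Let $S$ be the set where all their boundary values exist, with $|I_j^*|=1$ and $s_j^*\ne0$. Then (a)–(c) hold. On $S$ we have
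$$|\varphi_j^*+s_j^*h_j|^{2p_j}=|s_j^*|^{2p_j}\,|1+h_j/I_j^*|^{2p_j},\qquad|s_j^*|\le1.$$
Thus (d) and (e) follow from $|1+z|^{2p_j}=1+2p_j\operatorname{Re}z+O(|z|^2)$.

Theorem 1 and Corollary 3 now give, a.e.,
$$\sum_j|s_j^*|^{2p_j}=1,\qquad I_j^*g_j^*=p_jQ\varrho\,|s_j^*|^{2p_j}.$$
Define bounded holomorphic functions
$$R_j:=p_j^{-1}I_jg_j\prod_{k=1}^m(1-\bar\sigma_k\zeta)\quad(1\le j\le n),\qquad R_0:=R_1+\dots+R_n.$$
Since $(\zeta-\alpha)(1-\bar\alpha\zeta)=\zeta|1-\bar\alpha\zeta|^2$ on $\partial E$, we obtain
$$\zeta^{-m}R_j^*=\varrho|Q|^2|s_j^*|^{2p_j}\quad(1\le j\le n),\qquad\zeta^{-m}R_0^*=\varrho|Q|^2.\tag{3}$$
These functions are positive a.e. Their Fourier coefficients vanish below $-m$ and hence, the functions being real, above $m$. By the Fejér–Riesz theorem,
$$R_j=c_j\prod_{k=1}^m(\zeta-\alpha_{kj})(1-\bar\alpha_{kj}\zeta),\qquad c_j>0,\ \alpha_{kj}\in\bar E,\ 0\le j\le n.$$

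By (3), $|s_j^*|^{2p_j}=R_j/R_0$ a.e. For $|\alpha|\le1$, all real powers of $1-\bar\alpha\zeta$ are outer. An outer function is determined, up to a unimodular constant, by its boundary modulus. Hence
$$s_j=b_j\prod_{k=1}^m\Big(\frac{1-\bar\alpha_{kj}\zeta}{1-\bar\alpha_{k0}\zeta}\Big)^{1/p_j},\qquad|b_j|^{2p_j}=c_j/c_0 .$$

As $R_j/I_j$ is bounded, $I_j$ divides the inner factor of the polynomial $R_j$. That factor is the Blaschke product whose zeros are the $\alpha_{kj}$ lying in $E$. So $I_j$ is a subproduct of it, up to a unimodular constant that we absorb into $b_j$. This gives the formula for $\varphi_j$. The polynomial identity is $\sum_{j\ge1}R_j=R_0$ divided by $c_0$.

The assertion about geodesics follows from Lemma 8 below. $\square$

## 4. The case of complex geodesics

**Lemma 8** (cf. [Edi, §4]). *In a bounded domain $D$, every $\varkappa_D$- or $\tilde k_D$-geodesic $\varphi$ is an extremal for a problem of type $(\mathcal P_1)$.*

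*Proof of Lemma 8.* For a $\varkappa_D$-geodesic put $\sigma:=0$; otherwise take $\sigma$ from the definition. Choose $\nu\in(\sigma,1)$, and let the $w_k$ be the $4n$ mappings
$$e_j,\qquad-ie_j,\qquad\frac{e_j}{\zeta-\sigma},\qquad\frac{-ie_j}{\zeta-\sigma}.$$
Then $\Phi(h)$ lists the real and imaginary parts of $h(0)$ and of $(h(\sigma)-h(0))/\sigma$, the latter being read as $h'(0)$ when $\sigma=0$. With $a:=\Phi(\varphi)$ and $Q=\zeta-\sigma$, the problem has type $(\mathcal P_1)$.

To check independence, write $\sum\lambda_kw_k=x+y/(\zeta-\sigma)$ with $x,y\in\mathbb C^n$. Suppose that $\sum\lambda_kw_k\cdot s^*=g^*$ on a set of positive measure, with $s,g$ as in §1. Boundary uniqueness in $H^\infty$ gives
$$\big((\zeta-\sigma)x+y\big)\cdot s=(\zeta-\sigma)g\quad\text{in }E.$$
Evaluation at $\sigma$ yields $y=0$. Then $x\cdot s=g$, and evaluation at $0$ yields $x=0$. Hence $\lambda=0$.

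Finally, suppose that $\chi\in\mathcal O(E,D)$ has $\chi(E)\Subset D$ and $\Phi(\chi)=a$. If $\sigma=0$, consider $\chi(\zeta)+t\zeta\chi'(0)$ for small $t>0$. If $\sigma>0$, consider $\chi(\zeta)+\frac\zeta r\big(\chi(\sigma)-\chi(r)\big)$ for $r<\sigma$ close to $\sigma$. In either case the new mapping sends $E$ into $D$ and $0$ to $\varphi(0)$. The first has derivative $(1+t)\varphi'(0)$ at $0$, and the second takes the value $\varphi(\sigma)$ at $r$. Either contradicts the assumption that $\varphi$ is a geodesic. $\square$
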